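\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Near-field sampling of a rough interface and of obstacles buried in an unknown medium}
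\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-harmonic point sources in the plane are scattered by an infinite penetrable interface and by obstacles buried below it. From the field on a finite segment above the interface, at one frequency, we construct two sampling equations. The first is solvable exactly at the points below the interface, and the second exactly at the points of the obstacles. No transmission or Dirichlet eigenvalue is excluded, and the interface need not be a local perturbation of a line. Neither the lower medium nor the boundary condition on the obstacles has to be known. The construction uses the exponential decay rates of the singular values of two near-field operators. We prove that, asymptotically, one rate depends only on the interface and the other only on the obstacles.

\medskip\noindent{\bf Key words.} Inverse acoustic scattering, rough interfaces, buried obstacles, sampling methods, unknown background

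\smallskip\noindent{\bf AMS subject classifications.} 35R30, 35J05, 31A15, 78A46
\end{abstract}

\section{Introduction}

This paper deals with the problem of locating an infinite penetrable interface, together with impenetrable obstacles buried below it, from the response to time-harmonic point sources. Sources and receivers lie on a finite segment above the interface, and a single frequency is used. This is a basic model for ground-penetrating radar and for sonar surveys of the seabed, where the material covering the obstacles is seldom known in advance.

We work with the Helmholtz equation in two dimensions. The interface $\G$ is the graph of a bounded Lipschitz function. It separates an upper region $\Om_1$, with known wavenumber $\kappa_1$, from a lower region $\Om_2$ containing the obstacle $D$. For a homogeneous lower medium, well-posedness of the direct problem and uniqueness for the inverse problem were proved in \cite{YLZ} when $\G$ is a local perturbation of a line. Nonlocal interfaces, with an absorbing lower medium or a partially coated obstacle, were treated in \cite{LZ}. See \cite{CZ,WY} for the case without obstacles.

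Our starting point is the linear sampling method of Li, Yang and Zhang \cite[Theorem 4.3]{LYZ}, which images $\G$ and $D$ simultaneously. They assume that $\G$ is a local perturbation of a line, that the lower wavenumber $\kappa_2$ is a known constant, and that $D$ is sound-soft and of class $C^{2,\alpha}$. They also exclude the transmission eigenvalues of the perturbations and the Dirichlet eigenvalues of $D$. Their theorem gives approximate solutions of a near-field equation whose norms blow up at the boundary of the scatterers and outside them. It does not say that a regularization scheme finds these solutions. They leave open the construction of a sampling method for nonlocal interfaces.

Later imaging methods for locally rough interfaces include reverse time migration \cite{LY}, which also treats buried obstacles, and the direct methods of \cite{LYZZ}. For bounded scatterers, exact characterizations are given by the factorization method \cite{Ki}, the generalized linear sampling method \cite{AH} and the monotonicity method (see \cite{Fu}). These methods use a known background. The method of \cite{AGH} allows an unknown background, but it compares measurements taken with and without the defect. In another direction, C\^arstea, Liimatainen and Tzou \cite{CLT} proved that the Dirichlet-to-Neumann map of a Schr\"odinger operator on a surface determines the conformal structure, although the potential is unknown. Liimatainen, Lin and Ola \cite{LLO} identified a planar obstacle from boundary measurements without first recovering the surrounding potential. These are uniqueness theorems. We know of no sampling characterization of an obstacle in an unknown medium from one set of fixed-frequency data.

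In this paper we give such a characterization, and one for the interface, from the data used in \cite{LYZ}. Take two small discs of radius $r$, centred at points $p$ and $q$ above the measurement line. Let $T_r$ map sources in the first disc to the total field in the second. Let $S_r$ map sources in both discs to the scattered field in both discs. Write $\gamma(\cdot)$ for the exponential decay rate of the singular values. We prove that the limits
\begin{equation}\label{eq:limits}
K_D(p,q)=\lim_{r\to0}\Big(\gamma(T_r)+\log\frac r{|p-q|}\Big),\qquad
K_{\Om_2}(p,q)=\lim_{r\to0}\big(2\gamma(S_r)+\log(r|p-q|)\big)
\end{equation}
exist. The first is the electrostatic response of an \emph{insulator} $D$ in the empty plane, whatever the medium and the boundary condition are. The second is the electrostatic response of a \emph{conductor} $\Om_2$. The integral operators with these kernels yield indicator functions satisfying
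\[
C^{-1}\dist(z,\R^2\setminus E)\le{\rm Ind}_E(z)\le C\dist(z,\R^2\setminus E),\qquad E=D,\ \Om_2 .
\]
This is our main result, Theorem \ref{thm:main}. It holds at every frequency at which the direct problem is well posed. It allows nonlocal interfaces and Lipschitz obstacles with unknown mixed boundary conditions. The lower medium is unknown and only bounded and measurable. A contrast across $\G$ is required for the recovery of $\G$, but not for that of $D$.

Three known ideas enter the proofs. Estimating singular values by prescribing zeros and poles comes from the theory of widths of analytic functions \cite{Wi,ZS,FM}; see \cite{PL} for a capacity law for far-field data. Lemmas \ref{lem:log} and \ref{lem:sub} are a variant of the similarity principle of Bers and Vekua \cite{Ve}. The final range test is that of Kirsch \cite{Ki}, in the electrostatic form used by Br\"uhl \cite{Br}. The new ingredient is \eqref{eq:limits}.

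Section \ref{sec2} fixes the notation and introduces the electrostatic kernels. Section \ref{sec3} formulates the scattering problem and proves a comparison principle for its solutions. Section \ref{sec4} establishes \eqref{eq:limits} and the sampling method. Section \ref{sec5} contains concluding remarks.

\section{Preliminaries}\label{sec2}

We identify $\R^2$ with $\C$ and write $\pa=(\pa_1-\ii\pa_2)/2$ and $\bar\pa=(\pa_1+\ii\pa_2)/2$. The open disc with centre $p$ and radius $r$ is $B_r(p)$, and $B_R=B_R(0)$. The norm of $L^2(X)$ is $\|\cdot\|_X$. For a function $u$ we put
\[
[u]:=(|u|^2+|\nabla u|^2)^{1/2}.
\]

Let $f:\R\to\R$ be bounded and Lipschitz, and let
\[
\G=\{x_2=f(x_1)\},\qquad\Om_1=\{x_2>f(x_1)\},\qquad\Om_2=\{x_2<f(x_1)\}.
\]
The obstacle $D$ is a bounded Lipschitz open set, possibly empty or disconnected. We assume that $\ov D\subset\Om_2$ and that $G:=\R^2\setminus\ov D$ is connected. The unit normal $\nu$ on $\pa D$ points into $G$. Fix $a>0$ and $b>\sup f$, and set
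\[
\G_b=\{x_2=b\},\qquad\G_{b,a}=\{x\in\G_b:|x_1|\le a\},\qquad\Lambda=\G_{b+1,a}.
\]
The measurements are taken on $\G_{b,a}$; the segment $\Lambda$ is auxiliary.

For a compact operator $T$ with singular values $\sigma_1(T)\ge\sigma_2(T)\ge\cdots$, define
\[
\gamma(T):=\limsup_{j\to\infty}\frac1j\log\frac1{\sigma_j(T)}.
\]
By the min-max principle, $\sigma_{j+1}(T)\le c$ if $\|TF\|\le c\|F\|$ on a subspace of codimension at most $j$. Likewise, $\sigma_j(T)\ge c$ if $\|TF\|\ge c\|F\|$ on a subspace of dimension $j$. We also use Horn's inequality \cite[Chapter II]{GK},
\begin{equation}\label{eq:horn}
\prod_{i\le j}\sigma_i(TT')\le\prod_{i\le j}\sigma_i(T)\sigma_i(T').
\end{equation}
The Bessel and Hankel functions satisfy $|J_m(t)|\le(t/2)^m/m!$ for $t\ge0$ and, as $m\to\infty$,
\begin{equation}\label{eq:bessel}
J_m(t)=\frac{t^m}{2^mm!}\big(1+O(1/m)\big),\qquad
H^{(1)}_m(t)=\frac{2^m(m-1)!}{\ii\pi t^m}\big(1+O(1/m)\big),
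\end{equation}
uniformly on compact subsets of $[0,\infty)$ and $(0,\infty)$, respectively; see \cite[Chapter 3]{CK}.

We now introduce the electrostatic kernels. Let $\cD=\{\chi\in H^1_\loc(\R^2):\nabla\chi\in L^2(\R^2)\}$, with the Dirichlet seminorm. Let $L^2_0(\Lambda)$ consist of the functions in $L^2(\Lambda)$ with mean zero. For $p\in\Lambda$ and $\psi\in L^2_0(\Lambda)$ put
\[
\ell_p(x)=\log|x-p|,\qquad\ell_\psi=\int_\Lambda\ell_p\,\psi(p)\,ds(p).
\]
Then $\ell_\psi$ is continuous, vanishes at infinity, belongs to $\cD$ and satisfies
\begin{equation}\label{eq:single}
\int_{\R^2}\nabla\ell_\psi\cdot\nabla\chi=-2\pi\int_\Lambda\psi\chi\,ds\qquad\text{for }\chi\in\cD .
\end{equation}

Every function on $G$ with finite Dirichlet integral has an extension $\chi\in\cD$ with $\|\nabla\chi\|_D\le C\|\nabla\chi\|_G$. Since $\ell_p$ is harmonic in $D$, the integral $\int_D\nabla\ell_p\cdot\nabla\chi$ does not depend on the extension. By the Lax--Milgram lemma there is a real function $h_p$, unique up to a constant, such that $\nabla h_p\in L^2(G)$ and
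\begin{equation}\label{eq:hp}
\int_G\nabla h_p\cdot\nabla\chi=\int_D\nabla\ell_p\cdot\nabla\chi\qquad\text{for }\chi\in\cD .
\end{equation}
It is harmonic in $G$ and bounded near infinity, and $\pa_\nu(\ell_p+h_p)=0$ weakly on $\pa D$. Next, let
\[
\cG(x,p)=-\log|x-p|+k(x,p)
\]
be the Dirichlet Green function of the Laplacian in $\Om_1$. For $p,q\in\Lambda$ define
\begin{align}
K_D(p,q)&:=\tfrac12\big((h_q-h_p)(p)-(h_q-h_p)(q)\big),\label{eq:KD}\\
K_{\Om_2}(p,q)&:=k(p,q)+\tfrac12k(p,p)+\tfrac12k(q,q).\label{eq:KO}
\end{align}
We show in Section \ref{sec4} that these are the limits \eqref{eq:limits}.

\begin{lemma}\label{lem:form}
For $E=D$ and $E=\Om_2$ the kernel $K_E$ is real, symmetric and continuous. There is $C>0$ such that, for all $\psi\in L^2_0(\Lambda)$,
\[
\frac1{2\pi}\|\nabla\ell_\psi\|_E^2\le-\int_\Lambda\int_\Lambda K_E(p,q)\psi(q)\ov{\psi(p)}\,ds(q)\,ds(p)\le C\|\nabla\ell_\psi\|_E^2 .
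\]
\end{lemma}

\begin{proof}
Denote the middle term by $Q_E(\psi)$. Let $\ell=\ell_q-\ell_p$, and let $h=h_q-h_p$ be extended to an element of $\cD$. Since $\Delta\ell=2\pi(\delta_q-\delta_p)$ and $\nabla\ell=O(|x|^{-2})$ at infinity,
\[
4\pi K_D(p,q)=\int_{\R^2}\nabla\ell\cdot\nabla h=\|\nabla h\|_G^2+\|\nabla\ell\|_D^2 .
\]
For the second equality we used \eqref{eq:hp} with $\chi=h$ and with $\chi=\ell$. The latter choice is allowed because $h$ is harmonic near $p$ and $q$, so that smoothing $\ell$ there changes neither side. Thus $4\pi K_D(p,q)=\|e_p-e_q\|^2$, where $e_p=(\nabla\ell_p|_D,\nabla h_p)$ depends continuously on $p$ in $L^2(D)^2\times L^2(G)^2$. As $\psi$ has mean zero,
\[
2\pi Q_D(\psi)=\|\nabla\ell_\psi\|_D^2+\Big\|\int_\Lambda\nabla h_p\,\psi(p)\,ds(p)\Big\|_G^2 .
\]
By \eqref{eq:hp}, the last term is at most $C\|\nabla\ell_\psi\|_D^2$.

The function $k$ is real, symmetric and smooth, so for $E=\Om_2$ we may take $\psi$ real. Let $\cD_0$ be the closure of $C_c^\infty(\Om_1)$ in the Dirichlet norm, its elements being extended by zero. The Green potential $\cG_\psi=\int_\Lambda\cG(\cdot,p)\psi(p)\,ds(p)$ lies in $\cD_0$, and $\int\nabla\cG_\psi\cdot\nabla\chi=2\pi\int_\Lambda\psi\chi\,ds$ for $\chi\in\cD_0$. By \eqref{eq:single}, $-\cG_\psi$ is the orthogonal projection of $\ell_\psi$ onto $\cD_0$. Hence
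\[
2\pi Q_{\Om_2}(\psi)=-2\pi\int_\Lambda(\cG_\psi+\ell_\psi)\psi\,ds
=\|\nabla\ell_\psi\|_{\R^2}^2-\|\nabla\cG_\psi\|_{\R^2}^2
=\min_{\chi\in\cD_0}\|\nabla(\ell_\psi-\chi)\|_{\R^2}^2 .
\]
This is at least $\|\nabla\ell_\psi\|_{\Om_2}^2$. For the upper bound take $\chi(x)=\ell_\psi(x)-\ell_\psi(x_1,2f(x_1)-x_2)$ in $\Om_1$. This function is continuous, has finite Dirichlet integral and vanishes on $\G$ and at infinity, so it belongs to $\cD_0$. The reflection in $\G$ is bi-Lipschitz, and the bound follows.
\end{proof}

\section{Mathematical formulation}\label{sec3}

Let $\kappa_1>0$. The medium is described by a complex-valued function $V\in L^\infty(G)$, the square of the wavenumber, with $V=\kappa_1^2$ in $\Om_1$. The field generated by a source $F$ satisfies
\begin{equation}\label{eq:pde}
\Delta u+Vu=-F\qquad\text{in }G.
\end{equation}
Apart from a finite set $Z$, the boundary $\pa D$ is the disjoint union of two relatively open sets $\pa D_0$ and $\pa D_1$, either of which may be empty. With $\lambda\in L^\infty(\pa D_1)$ we impose, in the weak sense,
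\begin{equation}\label{eq:bc}
u=0\quad\text{on }\pa D_0,\qquad\pa_\nu u+\lambda u=0\quad\text{on }\pa D_1 .
\end{equation}
Write $\Phi(x,y)=\frac\ii4H_0^{(1)}(\kappa_1|x-y|)$ and $\Phi F=\int\Phi(\cdot,y)F(y)\,dy$.

We assume throughout that the direct problem is well posed. Only three properties of the outgoing solution $u=\cR F$ are needed. The first two are as follows.
\begin{itemize}
\item[(H1)] $\cR$ is a linear map taking each $F\in L^2(G)$ with compact support in $G$ to a solution of \eqref{eq:pde}--\eqref{eq:bc}. If $F$ is supported in $B_R$, then $\|\cR F\|_{H^1(G\cap B_R)}\le C_R\|F\|_G$.
\item[(H2)] Reciprocity holds: $\int_GF'\,\cR F=\int_GF\,\cR F'$.
\end{itemize}
The scattered field $u^s(x,y)$ is the distribution kernel of $\cR-\Phi$ on $\Om_1\times\Om_1$. It is symmetric and solves the Helmholtz equation in each variable, so it is real-analytic. The third property is the upward propagating radiation condition.
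\begin{itemize}
\item[(H3)] For $x_2>b$ and $y_2\ge b$ we have $\displaystyle u^s(x,y)=2\int_{\G_b}\frac{\pa\Phi(x,t)}{\pa t_2}\,u^s(t,y)\,ds(t)$.
\end{itemize}
These are the usual properties of the outgoing solution. They hold in the setting of \cite{LYZ}; see also \cite{YLZ}, and \cite{CZ,LZ} for nonlocal interfaces.

To recover $\G$ we need a contrast across it. For this purpose only, we assume that there are $c_0,d>0$ and $\theta_0\in\R$ such that
\begin{equation}\label{eq:contrast}
\re\big(e^{\ii\theta_0}(V-\kappa_1^2)\big)\ge c_0\qquad\text{for }f(x_1)-d<x_2<f(x_1).
\end{equation}
This holds if $V$ equals a constant $\kappa_2^2\ne\kappa_1^2$ in the lower medium. We take $d$ so small that $\ov D\subset\{x_2<f(x_1)-d\}$.

The inverse problem is to find $\G$ and $D$ from $\kappa_1$ and the values $u^s(x,y)$ for $x,y\in\G_{b,a}$. These values extend by a linear procedure that involves none of the unknowns. First, $u^s$ is real-analytic on $\G_b\times\G_b$, so it is obtained there by re-expanding Taylor series. Then (H3), symmetry and (H3) again give $u^s(x,y)$ for all $x_2,y_2>b$.

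In particular, let $p\ne q$ be points of $\Lambda$, let $0<r<\min(1,|p-q|)/8$, and put $\cO=B_r(p)\cup B_r(q)$. The data determine the compact operators
\begin{align}
T_r&:L^2(B_r(p))\to L^2(B_r(q)),&T_rF&=\int_{B_r(p)}\big(\Phi(\cdot,y)+u^s(\cdot,y)\big)F(y)\,dy,\label{eq:T}\\
S_r&:L^2(\cO)\to L^2(\cO),&S_rF&=\int_{\cO}u^s(\cdot,y)F(y)\,dy.\label{eq:S}
\end{align}

The rest of this section prepares the analysis of their singular values. The main point is that the logarithm of the size of a solution is subharmonic, with a Neumann condition on the obstacle, up to errors that are bounded independently of the solution.

\begin{lemma}\label{lem:log}
Let $O\subset\R^2$ be open, and let $\Sigma$ be a smooth, relatively open part of $\pa O$, possibly empty. Let $U\in W^{1,t}_\loc(O\cup\Sigma;\C^4)$, $t>2$, satisfy $2|\bar\pa U|\le m|U|$ with $m\in L^2_\loc(O\cup\Sigma)$. Suppose that locally on $\Sigma$ we have $U=(\xi_1,e^{\ii\beta}\xi_2)$, where $\xi_1,\xi_2$ take values in $\R^2$ and $\beta$ is real and smooth. Then there is a vector field $\mathbf a$ with $|\mathbf a|\le m$ such that
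\begin{equation}\label{eq:log}
\int_O\nabla\log|U|\cdot\nabla\chi\le\int_O(\mathbf a\cdot\nabla\chi+m^2\chi)+\int_\Sigma|\beta'|\chi\,ds
\end{equation}
for every continuous $\chi\ge0$ in $H^1(O)$ with compact support in $(O\cup\Sigma)\cap\{U\ne0\}$. Here $\beta'$ is the tangential derivative.
\end{lemma}

\begin{proof}
Where $U\ne0$, decompose
\[
\frac{\pa_jU}{|U|}=(\pa_j\log|U|+\ii\vartheta_j)\frac U{|U|}+X_j,\qquad\langle X_j,U\rangle=0,\qquad j=1,2 .
\]
Here $\langle\cdot,\cdot\rangle$ is the Hermitian product of $\C^4$ and $\vartheta_j=\im\langle\pa_jU,U\rangle/|U|^2$. Let $\mathbf a$ be the complex number $\langle2\bar\pa U,U\rangle/|U|^2$, regarded as a vector, and put $\mathbf a=0$ where $U=0$. Then $|\mathbf a|\le m$ and
\[
\nabla\log|U|=(\vartheta_2,-\vartheta_1)+\mathbf a .
\]
If $U$ is smooth, differentiation gives
\[
\pa_1\vartheta_2-\pa_2\vartheta_1=2\im\langle X_2,X_1\rangle=|X_1|^2+|X_2|^2-|X_1+\ii X_2|^2 .
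\]
On $\Sigma$ the tangential component of $(\vartheta_1,\vartheta_2)$ is $\beta'|\xi_2|^2/|U|^2$. With $\Sigma$ positively oriented, Green's theorem yields
\begin{equation}\label{eq:id}
\int_O(\nabla\log|U|-\mathbf a)\cdot\nabla\chi
=\int_O\big(|X_1+\ii X_2|^2-|X_1|^2-|X_2|^2\big)\chi+\int_\Sigma\beta'\frac{|\xi_2|^2}{|U|^2}\chi\,ds .
\end{equation}
For general $U$, localize $\chi$ by a partition of unity and extend $\beta$ smoothly. After the last two components of $U$ are multiplied by $e^{-\ii\beta}$, the imaginary part has zero trace on $\Sigma$. Hence $U$ is locally a limit in $W^{1,t}$, and so uniformly, of smooth maps with the same boundary form. Identity \eqref{eq:id} passes to this limit. Finally, $|X_1+\ii X_2|\le2|\bar\pa U|/|U|\le m$.
\end{proof}

For a complex function $w$ we shall use
\begin{equation}\label{eq:U}
U(w):=(\re w,\ \im w,\ 2\pa\re w,\ 2\pa\im w).
\end{equation}
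It satisfies $|U(w)|=[w]$ and $|2\bar\pa U(w)|^2=|\nabla w|^2+|\Delta w|^2$.

\begin{lemma}\label{lem:sub}
Let $\Delta u+Vu=0$ in a bounded open set $O\subset G$. There is $\Theta\in C(\R^2)$ such that $\log[u]+\Theta$ is subharmonic in $O$ (the constant $-\infty$ being allowed), and $|\Theta|\le C$ on $\ov O$. The constant depends only on $\|V\|_\infty$ and the diameter of $O$.
\end{lemma}

\begin{proof}
By interior regularity, Lemma \ref{lem:log} applies to $U(u)$ with $\Sigma=\emptyset$ and $m=\max(1,\|V\|_\infty)$. It gives $\Delta\log[u]\ge\operatorname{div}\mathbf a-m^2$ where $[u]\ne0$. Let $\Theta$ be the logarithmic potential solving $\Delta\Theta=m^21_O-\operatorname{div}(1_O\mathbf a)$. Since $|\mathbf a|\le m$, it is continuous and satisfies the stated bound. The function $\log[u]+\Theta$ is subharmonic where $[u]\ne0$ and tends to $-\infty$ at the zeros of $[u]$. It is therefore subharmonic in $O$.
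\end{proof}

The next lemma is our comparison principle. Its weight $\varphi$ depends neither on $V$ nor on the boundary condition \eqref{eq:bc}.

\begin{lemma}\label{lem:comp}
Let $A\subset G$ be compact with nonempty interior, let $P\subset G\setminus A$ be finite, and put $G'=G\setminus(A\cup P)$. Let $\varphi$ be real and harmonic in $G'$, bounded near infinity, and of class $H^1$ near $\pa D$, with $\pa_\nu\varphi=0$ weakly on $\pa D$. For $n\ge1$, let $u_n$ solve $\Delta u_n+Vu_n=0$ in $G'$ and satisfy \eqref{eq:bc}, and let $c_n\ge-Cn$. Assume that
\begin{itemize}
\item[{\rm(a)}] for each $n$, $\log[u_n]\le n\varphi+c_n$ at all points of $G'$ sufficiently close to $A\cup P$;
\item[{\rm(b)}] there is a compact set $A^*\subset G$, containing $A\cup P$, such that $(u_n)$ is bounded in $H^1((G\setminus A^*)\cap B_R)$ for every $R$.
\end{itemize}
Then, for each compact set $X\subset G\setminus A$,
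\[
\log[u_n]\le n\varphi+c_n+o(n)\qquad\text{uniformly on }X\setminus P .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a rough bound.} Fix a bounded open set $O$ with $A^*\subset O$ and $\ov O\subset G$. By (b) and interior estimates, $[u_n]\le C$ on $\pa O$. Lemma \ref{lem:sub}, (a) and the maximum principle give
\begin{equation}\label{eq:rough}
\log[u_n]-n\varphi-c_n\le Cn\qquad\text{in }O\cap G'.
\end{equation}

\emph{Step 2: a normal form at the obstacle.} Apply the Riemann mapping theorem in turn to the exteriors of the components of $D$. This gives a conformal map $\omega:G_0\to G$ with $\omega(\infty)=\infty$, where $G_0$ is the exterior of finitely many disjoint analytic Jordan curves. It extends to a homeomorphism of the closures.

Lipschitz curves are chord-arc curves, and they remain so under maps that are conformal near them. The derivative of the Riemann map onto a bounded chord-arc domain lies in the Hardy space of some exponent $s>1$ \cite[Chapter 7]{Po}. That space is contained in $L^{2s}$ of the disc \cite[Theorem 5.11]{Du}. Extend $\lambda$ by zero to $\pa D$. It follows that, for some $s\in(1,2)$,
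\[
\tilde V:=(V\circ\omega)|\omega'|^2\in L^s_\loc(\ov{G_0}),\qquad\tilde\lambda:=(\lambda\circ\omega)|\omega'|\in L^s(\pa G_0).
\]
The function $u_n\circ\omega$ solves the same problem as $u_n$, with coefficients $\tilde V$ and $\tilde\lambda$.

We next remove these rough coefficients. Fix $R_0$ with $\pa G_0\subset B_{R_0}$. Write $\tilde V=V_0+V_1$ and $\tilde\lambda=\lambda_0+\lambda_1$, where $V_0$ is bounded, $\lambda_0$ is smooth, $V_1$ is supported in $B_{R_0}$, and $V_1,\lambda_1$ are small in $L^s$. Consider the problem
\[
\Delta\rho_1+V_1\rho_1=0\ \text{ in }G_0\cap B_{2R_0},\qquad\pa_\nu\rho_1+\lambda_1\rho_1=0\ \text{ on }\pa G_0,\qquad\rho_1=1\ \text{ on }\pa B_{2R_0}.
\]
By the Sobolev and trace theorems, $L^s$ data in the domain and on its boundary are bounded functionals on $W^{1,2s/(2s-1)}$. The problem for the Laplacian with such data is therefore solvable in $W^{1,2s}\subset L^\infty$. A Neumann series gives a solution $\rho_1\in W^{1,2s}$ with $|\rho_1-1|<1/2$.

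Multiply $\rho_1-1$ by a cut-off function that equals $1$ near $\ov{B_{R_0}}$ and is supported in $B_{2R_0}$, so that $\rho_1$ is defined on all of $G_0$. Choose $\theta\in C_c^\infty(\ov{G_0})$ with $\pa_\nu\theta=-\lambda_0$, and put $\rho=e^\theta\rho_1$. Then $\rho$ and $1/\rho$ are bounded, $\pa_\nu\rho+\tilde\lambda\rho=0$, and $V_2:=(\Delta\rho+\tilde V\rho)/\rho$ belongs to $L^{2s}_\loc(\ov{G_0})$. Consequently $w_n:=(u_n\circ\omega)/\rho$ satisfies
\[
\Delta w_n+2\rho^{-1}\nabla\rho\cdot\nabla w_n+V_2w_n=0\qquad\text{in }\omega^{-1}(G').
\]
On each component of $\pa G_0\setminus Z_0$, where $Z_0=\omega^{-1}(Z)$, either $w_n=0$ or $\pa_\nu w_n=0$.

The coefficients of this equation lie in $L^{2s}_\loc$ and $2s>2$. Finitely many applications of the $W^{2,t}$ estimates for the Laplacian show that $w_n\in W^{2,2s}_\loc$ up to $\pa G_0\setminus Z_0$, with local bounds in terms of the $H^1$ norm. Put $U_n=U(w_n)$. Then $2|\bar\pa U_n|\le m|U_n|$ with $m\in L^2_\loc(\ov{G_0})$ independent of $n$. For a real function $w$ we have $2\pa w=\bar\nu(\pa_\nu w-\ii\pa_\tau w)$ on the boundary, where $\tau=\ii\nu$. So $U_n$ has the boundary form of Lemma \ref{lem:log}, with $e^{\ii\beta}=\bar\nu$ in the Dirichlet case and $e^{\ii\beta}=-\ii\bar\nu$ in the Neumann case. We estimate the boundary term in \eqref{eq:log} by the $W^{1,1}$ trace inequality and add a constant to $m$. This gives
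\begin{equation}\label{eq:neu}
\int_{G_0}\nabla\log|U_n|\cdot\nabla\chi\le\int_{G_0}(m|\nabla\chi|+m^2\chi)
\end{equation}
for the test functions of Lemma \ref{lem:log}. If $D=\emptyset$, the same holds with $\omega$ the identity and $\rho=1$.

\emph{Step 3: an energy estimate.} On compact subsets of $G_0$ the functions $|U_n|$ and $[u_n]\circ\omega$ are comparable, uniformly in $n$. By (a), we can therefore fix $C_1$ so that
\[
\Psi_n:=\big(\log|U_n|-n\varphi\circ\omega-c_n-C_1\big)_+
\]
vanishes near $\omega^{-1}(A\cup P)$. Extend it by zero to that set. Then $\Psi_n$ is continuous and locally of class $H^1$ on $\ov{G_0}\setminus Z_0$, and $U_n\ne0$ on its support.

The function $\varphi\circ\omega$ extends harmonically across $\pa G_0$ by reflection, so it is bounded outside $\omega^{-1}(O)$. By (b), Step 2 and \eqref{eq:rough},
\begin{equation}\label{eq:Psi}
\Psi_n\le C_0n+C_{X'}\qquad\text{on each compact set }X'\subset\ov{G_0}\setminus Z_0 .
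\end{equation}
It is essential that $C_0$ does not depend on $X'$.

Let $\eta$ be a real Lipschitz function with compact support in $\ov{G_0}\setminus Z_0$, and take $\chi=\eta^2\Psi_n$ in \eqref{eq:neu}. We have $\int\nabla(\varphi\circ\omega)\cdot\nabla\chi=0$, and $\nabla\chi=0$ almost everywhere on $\{\Psi_n=0\}$. The left side of \eqref{eq:neu} thus equals $\int\nabla\Psi_n\cdot\nabla\chi$. Young's inequality and \eqref{eq:Psi} give
\[
\frac12\int\eta^2|\nabla\Psi_n|^2\le4\int\Psi_n^2|\nabla\eta|^2+C_\eta n,
\]
and hence
\[
\limsup_{n\to\infty}\frac1{n^2}\int\eta^2|\nabla\Psi_n|^2\le8C_0^2\int|\nabla\eta|^2 .
\]
Using logarithmic cut-offs at infinity and at the finitely many points of $Z_0$, we can make the right side arbitrarily small while $\eta=1$ on a given compact subset of $G_0$. So $\nabla\Psi_n/n\to0$ in $L^2_\loc(G_0)$. Since $G_0$ is connected and all $\Psi_n$ vanish on a fixed open set, Poincar\'e's inequality gives $\Psi_n/n\to0$ in $L^2_\loc(G_0)$.

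\emph{Step 4: the pointwise bound.} By Step 3, $n^{-1}(\log[u_n]-n\varphi-c_n)_+\to0$ in $L^2_\loc(G\setminus A)$. Take a bounded neighbourhood of $X$ with closure in $G\setminus A$. By Lemma \ref{lem:sub}, $\log[u_n]-n\varphi-c_n$ differs there from a subharmonic function by a function bounded independently of $n$. The points of $P$ are removable because of (a). The sub-mean value inequality on discs of a fixed radius finishes the proof.
\end{proof}

We end this section with sources whose fields have poles of prescribed order. Let $\cE_n(p)\subset L^2(B_r(p))$ be the span of the $2n+1$ functions $J_{|m|}(\kappa_1|x-p|)e^{\ii m\theta}$, $|m|\le n$, where $\theta=\arg(x-p)$. Its elements are extended by zero.

\begin{lemma}\label{lem:pole}
Let $n\ge1$ and $F\in\cE_n(p)$, and let $\Delta u+\kappa_1^2u=-F$ in $B_{2r}(p)$. The restriction of $u$ to $r<|x-p|<2r$ extends to a solution $\tilde u$ of the homogeneous equation in $B_{2r}(p)\setminus\{p\}$, with $[\tilde u]=O(|x-p|^{-n-1})$ as $x\to p$. Moreover,
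\begin{equation}\label{eq:pole}
\|F\|_{B_r(p)}\le C_rn^2\max_{\pa B_r(p)}[u].
\end{equation}
\end{lemma}

\begin{proof}
The function $u-\Phi F$ solves the homogeneous equation in $B_{2r}(p)$. By the addition theorem, $\Phi F$ is, outside $B_r(p)$, a linear combination of $H^{(1)}_{|m|}(\kappa_1|x-p|)e^{\ii m\theta}$ with $|m|\le n$. This proves the first assertion.

The functions spanning $\cE_n(p)$ are orthogonal. By \eqref{eq:bessel} and the recurrence relations, after normalization in $L^2$ they have $C^1$ norm $O((1+|m|)^{3/2})$ on the closed disc. Hence $[F]\le C_rn^2\|F\|_{B_r(p)}$ there. Since $\ov F$ solves the Helmholtz equation in the disc, Green's formula gives
\[
\|F\|_{B_r(p)}^2=\int_{\pa B_r(p)}(u\,\pa_\nu\ov F-\ov F\,\pa_\nu u)\,ds,
\]
with the outward normal and the interior traces of $F$. This implies \eqref{eq:pole}.
\end{proof}

Zeros are prescribed in the same basis. Near $p$, a solution of the Helmholtz equation is a series in the functions $J_{|m|}(\kappa_1|x-p|)e^{\ii m\theta}$. If the $2n+1$ coefficients with $|m|\le n$ vanish, then $[u]=O(|x-p|^n)$.

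\section{The sampling method}\label{sec4}

We first compute the kernels \eqref{eq:KD} and \eqref{eq:KO} from the data. In the next two theorems $p\ne q$ are fixed points of $\Lambda$. In their proofs $r$ is fixed while $n\to\infty$.

\begin{theorem}\label{thm:T}
As $r\to0$,
\[
\gamma(T_r)=\log\frac{|p-q|}r+K_D(p,q)+O(r).
\]
The implied constant depends only on $D$, $p$ and $q$.
\end{theorem}

\begin{proof}
Let $\varphi=\ell_q+h_q-\ell_p-h_p$. It is harmonic in $G\setminus\{p,q\}$, is bounded near infinity and satisfies the Neumann condition on $\pa D$. Put
\[
m_r=2\log\frac{|p-q|}r+2K_D(p,q).
\]
By \eqref{eq:KD} there is a constant $C_*=C_*(D,p,q)$ such that
\begin{equation}\label{eq:drop}
|\varphi(x)-\varphi(y)-m_r|\le C_*r\qquad\text{if }|x-p|,\ |y-q|\in[r-r^2,r+r^2].
\end{equation}

\emph{Upper bound for the singular values.} Let $F_n\in L^2(B_r(p))$ have norm one, and suppose that the coefficients of $u_n=\cR F_n$ at $q$ vanish for $|m|\le n+1$. These are $2n+3$ linear conditions on $F_n$. They imply that $\log[u_n]-n\varphi\to-\infty$ at $q$.

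Let $A=\ov{B_{r+r^2}(p)}$ and $P=\{q\}$. By (H1) and interior estimates, $[u_n]$ is bounded near $\pa A$. So Lemma \ref{lem:comp} applies with $c_n=C-n\min_{\pa A}\varphi$ for a large constant $C$. Take $X=\ov{B_r(q)}$, on which $\varphi$ attains its maximum at the boundary. By \eqref{eq:drop},
\[
\|T_rF_n\|\le e^{-n(m_r-C_*r)+o(n)}.
\]
This holds for every such sequence $(F_n)$. Hence
\begin{equation}\label{eq:Tup}
\sigma_{2n+4}(T_r)\le e^{-n(m_r-C_*r)+o(n)}.
\end{equation}

\emph{Lower bound for the singular values.} For $n\ge3$, let $F_n$ minimize $\|T_rF\|$ on the unit sphere of $\cE_{n-2}(p)$, and call the minimum $\tau_n$. Let $u_n$ be the extension to $G\setminus\{p\}$ of the restriction of $\cR F_n$ to the exterior of $B_r(p)$, given by Lemma \ref{lem:pole}. Then $\log[u_n]-n\varphi\to-\infty$ at $p$.

Let $A=\ov{B_{r-r^2}(q)}$ and $P=\{p\}$. By interior estimates, $[u_n]=O(\tau_n)$ near $A$. So Lemma \ref{lem:comp} applies with
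\[
c_n=\log\max\big(C\tau_n,\ e^{-n(m_r+C_*r+1)}\big)-n\min_{\pa A}\varphi
\]
for a large constant $C$. Take $X=\pa B_r(p)$. By \eqref{eq:pole} and \eqref{eq:drop},
\[
1\le\max\big(C\tau_n,\ e^{-n(m_r+C_*r+1)}\big)\,e^{n(m_r+C_*r)+o(n)}.
\]
For large $n$ the maximum must be its first entry. Hence
\begin{equation}\label{eq:Tlow}
\sigma_{2n-3}(T_r)\ge\tau_n\ge e^{-n(m_r+C_*r)-o(n)}.
\end{equation}
The singular values decrease, so \eqref{eq:Tup} and \eqref{eq:Tlow} give $|2\gamma(T_r)-m_r|\le C_*r$.
\end{proof}

\begin{theorem}\label{thm:S}
Assume \eqref{eq:contrast}. As $r\to0$,
\[
2\gamma(S_r)=-\log(r|p-q|)+K_{\Om_2}(p,q)+O(1/|\log r|).
\]
\end{theorem}

\begin{proof}
Write $p_1=p$ and $p_2=q$. For small $r$, define $\mu_1$, $\mu_2$ and $t_r$ by $\mu_1+\mu_2=1$ and
\[
t_r=\mu_1\big(|\log r|+k(p,p)\big)+\mu_2\cG(p,q)=\mu_2\big(|\log r|+k(q,q)\big)+\mu_1\cG(p,q).
\]
Then $\mu_i=1/2+O(1/|\log r|)>0$. Adding the two expressions gives
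\[
2t_r=-\log(r|p-q|)+K_{\Om_2}(p,q)+O(1/|\log r|).
\]
There is also a constant $C_*$, independent of $r$, such that
\begin{equation}\label{eq:level}
|\mu_1\cG(\cdot,p_1)+\mu_2\cG(\cdot,p_2)-t_r|\le C_*r\qquad\text{on }\pa\cO .
\end{equation}
It suffices to prove that $|\gamma(S_r)-t_r|\le C_*r$. Fix $0<\vep<1/8$.

\emph{Step 1: a factorization on a bounded set.} Let $R$ be any number with $\ov D\cup\ov\cO\subset B_{R/4}$. Put
\begin{gather*}
W_0=\{R/2<|x|<3R\},\qquad W=(\Om_2\cap B_{3R})\cup W_0,\\
Y=\{x\in B_R:f(x_1)-d<x_2<f(x_1)\},\\
X_0=\{R\le|x|\le2R\}\cup\{|x|\le R,\ x_2\le f(x_1)-d\}.
\end{gather*}
Then $X_0$ is a compact subset of $W$, and $W=Y\cup X_0\cup W_0$. Let $\cH\subset L^2(W)$ be the closed subspace of solutions of $\Delta v+\kappa_1^2v=0$ in $W$. Define $H:L^2(\cO)\to\cH$ by $HF=(\Phi F)|_W$.

Choose a real function $\zeta\in C_c^\infty(G\cap B_{2R})$ that equals $1$ near $\{|x|\le R,\ x_2\ge f(x_1)-d\}$. Its gradient is supported in $X_0$. Thus
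\[
Lv:=\zeta(V-\kappa_1^2)v+2\nabla\zeta\cdot\nabla v+v\Delta\zeta,
\]
extended by zero outside $W$, defines a bounded operator $L:\cH\to L^2(G)$.

Let $v=\Phi F$ with $F\in L^2(\cO)$. Then $(\Delta+V)(\zeta v)=-F+Lv$. If $w\in H^2(G)$ has compact support in $G$, then (H2) gives, for every source $F'$,
\[
\int F'\,\cR(\Delta w+Vw)=\int(\Delta w+Vw)\,\cR F'=-\int F'w .
\]
So $\cR(\Delta w+Vw)=-w$. Taking $w=\zeta v$ we obtain $\cR F=\zeta v+\cR Lv$, and hence $S_rF=(\cR Lv)|_\cO$. By (H2) again,
\begin{equation}\label{eq:fac}
\int_\cO F'\,S_rF=\cB(HF,HF'),\qquad\text{where }\ \cB(v,v'):=\int_{W\cap G}Lv\,(\zeta v'+\cR Lv').
\end{equation}
The bilinear form $\cB$ is bounded on $\cH$. The maps $v\mapsto v|_{X_0}$, $v\mapsto\nabla v|_{X_0}$ and $v\mapsto(\cR Lv)|_{G\cap B_{2R}}$ are compact from $\cH$ to $L^2$. Therefore
\begin{equation}\label{eq:split}
\cB(v,v')=\int_Y(V-\kappa_1^2)vv'+\cB_1(v,v'),
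\end{equation}
where $\cB_1$ is a compact form.

\emph{Step 2: upper bound for the singular values.} Exhaust $\Om_1$ by bounded smooth domains. By \eqref{eq:level} we find one, say $\Om'$, with $\ov\cO\subset\Om'$ and $\ov{\Om'}\subset\Om_1$, whose Green function $\cG'$ satisfies
\[
\varphi':=\mu_1\cG'(\cdot,p_1)+\mu_2\cG'(\cdot,p_2)\ge t':=t_r-C_*r-\vep
\]
on $\pa\cO$, and hence in $\cO$. Choose $R$ in Step 1 so that also $\ov{\Om'}\subset B_{R/2}$.

The transpose of $H$ maps $F\in L^2(W)$ to $(\Phi F)|_\cO$ and has the same singular values as $H$. For such $F$ we have $[\Phi F]\le C\|F\|_W$ on $\ov{\Om'}$. Require that the coefficients of $\Phi F$ at $p_i$ vanish for $|m|\le\lceil\mu_in\rceil$, $i=1,2$. These are at most $2n+4$ conditions, and they make $\log[\Phi F]+n\varphi'$ bounded above near $p_1$ and $p_2$. Lemma \ref{lem:sub} and the maximum principle in $\Om'$ give $[\Phi F]\le Ce^{-n\varphi'}\|F\|_W$. Hence $\sigma_j(H)\le Ce^{-jt'/2}$. By \eqref{eq:fac} and \eqref{eq:horn},
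\[
\sum_{i\le j}\log\frac1{\sigma_i(S_r)}\ge\frac{t'j^2}2-Cj .
\]
This forces $\gamma(S_r)\ge t'$. Letting $\vep\to0$ gives $\gamma(S_r)\ge t_r-C_*r$.

\emph{Step 3: approximation of the Green function from the layer.} For $l\ge1$ let
\[
A_l=\{|x_1|\le l,\ f(x_1)-d/2\le x_2\le f(x_1)-d/(4l)\}.
\]
Let $\cG_l$ be the Green function of the complement of $A_l$ in the Riemann sphere, extended by zero. The functions $\cG_l(\cdot,p_i)$ decrease to a function $\cG_\infty\ge0$, which is subharmonic on the sphere minus $p_i$ and vanishes on the connected set $\bigcup A_l$.

A connected set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{Ra}. That is, at such a point a subharmonic function equals its upper limit along the set. Hence $\cG_\infty=0$ on $\G\cup\{\infty\}$. The difference $\cG_\infty-\cG(\cdot,p_i)$ is nonnegative and harmonic in $\Om_1$. By upper semicontinuity it tends to zero at $\G\cup\{\infty\}$, so it vanishes. By Dini's theorem and \eqref{eq:level}, we can fix $l$ such that $\varphi:=\mu_1\cG_l(\cdot,p_1)+\mu_2\cG_l(\cdot,p_2)$ satisfies
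\[
\varphi\le t:=t_r+C_*r+\vep\quad\text{on }\pa\cO,\qquad\varphi(\infty)<\vep .
\]
We now choose $R$ in Step 1 anew, so large that $A_l\subset B_{R/4}$ and $\varphi\le\vep$ on $\pa B_{R/4}$.

\emph{Step 4: incident fields with poles of bounded order.} For large $n$ let
\[
\mathcal F_n=\cE_{n_1}(p_1)\oplus\cE_{n_2}(p_2),\qquad n_i=\lfloor\mu_in\rfloor-2 .
\]
This space has dimension at least $2n-8$. We claim that, for large $n$, every $F\in\mathcal F_n$ of norm one and its field $v=\Phi F$ satisfy
\begin{equation}\label{eq:BW}
\|v\|_Y\ge e^{-n(t+\vep)},\qquad\max_{\pa B_{R/4}}|v|\le e^{2\vep n}\|v\|_Y .
\end{equation}
Take any sequence of unit vectors $F_n\in\mathcal F_n$, and extend $v_n=\Phi F_n$ from the exterior of $\cO$ to $\R^2\setminus\{p_1,p_2\}$ by Lemma \ref{lem:pole}. Then $\log[v_n]-n\varphi\to-\infty$ at $p_1$ and $p_2$. Since $A_l$ is a compact subset of $Y$, we have $[v_n]\le C\|v_n\|_Y$ near $A_l$.

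Apply Lemma \ref{lem:comp} in free space, that is, with $D=\emptyset$ and $V\equiv\kappa_1^2$. We take $A=A_l$, $P=\{p_1,p_2\}$ and
\[
c_n=\log\max\big(C\|v_n\|_Y,\ e^{-n(t+1)}\big).
\]
The conclusion on $\pa\cO$, together with \eqref{eq:pole}, gives $c_n\ge-nt-o(n)$. So $e^{c_n}=C\|v_n\|_Y$ for large $n$, and the first inequality in \eqref{eq:BW} follows. The conclusion on $\pa B_{R/4}$ gives the second.

\emph{Step 5: lower bound for the singular values.} By compactness, $\cH$ has a closed subspace $\cH_0$ of finite codimension on which
\begin{equation}\label{eq:H0}
\|v\|_{X_0}^2\le\tfrac12\|v\|_W^2,\qquad|\cB_1(v,\bar v)|\le\tfrac{c_0}8\|v\|_W^2 .
\end{equation}
For $v=\Phi F$ and $|x|\ge R/4$, the addition theorem gives
\[
v(x)=\sum_{m\in\mathbb Z}a_mH^{(1)}_{|m|}(\kappa_1|x|)e^{\ii m\arg x},\qquad
a_m=\frac\ii4\int_\cO J_{|m|}(\kappa_1|y|)e^{-\ii m\arg y}F(y)\,dy .
\]
Let $M=\lceil4\vep n\rceil$. Let $\mathcal F_n'$ consist of those $F\in\mathcal F_n$ for which $HF\in\cH_0$ and $a_m=0$ for $|m|<M$. Then $\dim\mathcal F_n'\ge2n(1-4\vep)-C$. The following estimates are uniform over the unit vectors $F\in\mathcal F_n'$.

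By \eqref{eq:bessel}, $|H^{(1)}_{|m|}(\kappa_1|x|)|\le C2^{-|m|}|H^{(1)}_{|m|}(\kappa_1R/4)|$ for $x\in W_0$. Parseval's identity and \eqref{eq:BW} therefore give, for large $n$,
\[
\|v\|_{W_0}\le C2^{-M}e^{2\vep n}\|v\|_Y\le\|v\|_Y .
\]
With \eqref{eq:H0} this yields $\|v\|_W^2\le4\|v\|_Y^2$. By \eqref{eq:contrast}, \eqref{eq:split} and \eqref{eq:H0},
\begin{equation}\label{eq:coer}
|\cB(v,\bar v)|\ge\tfrac{c_0}2\|v\|_Y^2 .
\end{equation}

To use \eqref{eq:fac} we must replace $\bar v$ by $v':=\Phi\ov F$. Since $\Phi(x,y)-\ov{\Phi(x,y)}=\frac\ii2J_0(\kappa_1|x-y|)$, the addition theorem gives
\[
v(x)-\ov{v'(x)}=2\sum_{|m|\ge M}a_mJ_{|m|}(\kappa_1|x|)e^{\ii m\arg x}\qquad\text{for }x\in\R^2 .
\]
As $|a_m|\le C$, the right side is bounded on $W$ by $C(3\kappa_1R/2)^M/M!$. This decays faster than any exponential in $n$. By \eqref{eq:BW}, $\|v'-\bar v\|_W=o(\|v\|_Y)$. Thus \eqref{eq:fac}, \eqref{eq:coer} and \eqref{eq:BW} imply, for large $n$,
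\[
\|S_rF\|\ge\Big|\int_\cO\ov F\,S_rF\Big|=|\cB(v,v')|\ge\tfrac{c_0}4\,e^{-2n(t+\vep)} .
\]
The min-max principle gives $\gamma(S_r)\le(t+\vep)/(1-4\vep)$. Letting $\vep\to0$ gives $\gamma(S_r)\le t_r+C_*r$, which finishes the proof.
\end{proof}

We can now state the sampling method. Let $\Pi$ be the orthogonal projection of $L^2(\Lambda)$ onto $L^2_0(\Lambda)$. For $E=D$ and $E=\Om_2$ define
\begin{equation}\label{eq:N}
N_E:L^2_0(\Lambda)\to L^2_0(\Lambda),\qquad N_E\psi=-\Pi\int_\Lambda K_E(\cdot,q)\psi(q)\,ds(q).
\end{equation}
By Lemma \ref{lem:form} this operator is compact, self-adjoint and nonnegative. For a sampling point $z$ with $z_2\le b$, let $\phi_z$ be the projection under $\Pi$ of the function $p\mapsto1/(z-p)$. The sampling equation and its Tikhonov solution are
\begin{equation}\label{eq:samp}
N_E^{1/2}g=\phi_z,\qquad g_z^\alpha:=(\alpha I+N_E)^{-1}N_E^{1/2}\phi_z\quad(\alpha>0).
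\end{equation}

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. Let $E=D$, or let $E=\Om_2$ and assume \eqref{eq:contrast}. Then the kernel of $N_E$ is given by \eqref{eq:limits}. In particular, $N_E$ is computed from $\kappa_1$ and $u^s|_{\G_{b,a}\times\G_{b,a}}$ alone. We have $N_D=0$ if and only if $D=\emptyset$. If $E\ne\emptyset$, then $N_E$ is injective and the following statements hold for all $z$ with $z_2\le b$.
\begin{itemize}
\item[{\rm(1)}] If $z\in E$, then $N_E^{1/2}g=\phi_z$ has a unique solution $g_z$, and $g_z^\alpha\to g_z$ as $\alpha\to0$. With $C$ independent of $z$,
\[
\frac1{C\dist(z,\pa E)}\le\|g_z\|_\Lambda\le\frac C{\dist(z,\pa E)} .
\]
\item[{\rm(2)}] If $z\notin E$, then the equation has no solution. Every sequence $(g_n)$ with $N_E^{1/2}g_n\to\phi_z$ satisfies $\|g_n\|_\Lambda\to\infty$. In particular, $\|g_z^\alpha\|_\Lambda\to\infty$ as $\alpha\to0$.
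\end{itemize}
\end{theorem}

\begin{proof}
Formula \eqref{eq:limits} follows from Theorems \ref{thm:T} and \ref{thm:S}. By Lemma \ref{lem:form},
\begin{equation}\label{eq:equiv}
C^{-1}\|\nabla\ell_\psi\|_E\le\|N_E^{1/2}\psi\|_\Lambda\le C\|\nabla\ell_\psi\|_E .
\end{equation}
So $N_D=0$ if $D=\emptyset$. Suppose that $E\ne\emptyset$ and $N_E\psi=0$. Then $\ell_\psi$ is constant in the connected set $\R^2\setminus\Lambda$, and $\psi=0$ by \eqref{eq:single}. Thus $N_E^{1/2}$ is injective and has dense range.

Let $z\in E$. We have $(\psi,\phi_z)=2\bar\pa\ell_\psi(z)$, and $\bar\pa\ell_\psi$ is harmonic in $E$. The mean value property and \eqref{eq:equiv} give
\[
|(\psi,\phi_z)|\le\frac C{\dist(z,\pa E)}\|N_E^{1/2}\psi\|_\Lambda .
\]
By the Riesz theorem there is $g_z$ with $(\psi,\phi_z)=(N_E^{1/2}\psi,g_z)$ for all $\psi$. It solves the sampling equation and satisfies the upper bound in (1).

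Conversely, suppose that $N_E^{1/2}g=\phi_z$ for some $z$ with $z_2\le b$. We claim that
\begin{equation}\label{eq:blow}
\int_{\R^2\setminus\ov E}\frac{dy}{|y-z|^4}\le C\|g\|_\Lambda^2 .
\end{equation}
By \eqref{eq:equiv}, $|(\psi,\phi_z)|\le C\|g\|_\Lambda\|\nabla\ell_\psi\|_E$. Hence there is $\mathbf j\in L^2(E)^2$ with $\|\mathbf j\|_E\le C\|g\|_\Lambda$ and $(\psi,\phi_z)=\int_E\mathbf j\cdot\nabla\ell_\psi$ for all $\psi\in L^2_0(\Lambda)$. Let $w\in\cD$ solve
\[
\int_{\R^2}\nabla w\cdot\nabla\chi=\int_E\mathbf j\cdot\nabla\chi\qquad\text{for }\chi\in\cD .
\]
Then $w$ is harmonic outside $\ov E$, and $\|\nabla w\|_{\R^2}\le\|\mathbf j\|_E$. Take $\chi=\ell_\psi$ and use \eqref{eq:single}. This shows that
\[
w^*(y):=\frac1{\bar z-\bar y}+2\pi w(y)
\]
is constant on $\Lambda$. By analyticity it is constant on the line $y_2=b+1$. Above that line it is harmonic with finite Dirichlet integral, so it is constant there too. By unique continuation it is constant in the connected set $\R^2\setminus(\ov E\cup\{z\})$. Taking gradients proves \eqref{eq:blow}.

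The set $\R^2\setminus\ov E$ satisfies a uniform cone condition, with unbounded cones when $E=\Om_2$. If $z\in E$, the left side of \eqref{eq:blow} is therefore at least $C^{-1}\dist(z,\pa E)^{-2}$. This is the lower bound in (1). If $z\notin E$, the left side is infinite, so there is no solution. In that case a sequence as in (2) cannot have a bounded subsequence, since a weak limit point would be a solution. Finally, by injectivity and the spectral theorem, $N_E^{1/2}g_z^\alpha\to\phi_z$ for every $z$, and $g_z^\alpha\to g_z$ whenever $g_z$ exists.
\end{proof}

For $E\ne\emptyset$, let $(\lambda_j,\psi_j)$ be an orthonormal eigensystem of $N_E$. We define the indicator function
\[
{\rm Ind}_E(z):=\lim_{\alpha\to0}\frac1{\|g_z^\alpha\|_\Lambda}=\Big(\sum_j\frac{|(\phi_z,\psi_j)|^2}{\lambda_j}\Big)^{-1/2}.
\]
By Theorem \ref{thm:main} it is comparable to $\dist(z,\R^2\setminus E)$. In the setting of \cite{LYZ}, the local perturbations are $\Om_2\cap\{x_2>0\}$ and $\{x_2<0\}\setminus\ov{\Om_2}$. So these two sets and $D$ are each characterized separately, with no eigenvalue condition and without knowledge of $\kappa_2$. The reconstruction is summarized below.

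\begin{algo}[Reconstruction of the interface and the buried obstacles]\leavevmode
\begin{itemize}
\item Extend the data from $\G_{b,a}\times\G_{b,a}$ to the half-plane above $\G_b$, as in Section \ref{sec3}.
\item For $p\ne q$ in $\Lambda$, form the operators \eqref{eq:T} and \eqref{eq:S}. Obtain $K_D(p,q)$ and $K_{\Om_2}(p,q)$ from their singular values by \eqref{eq:limits}.
\item Form $N_D$ and $N_{\Om_2}$ by \eqref{eq:N}. If $N_D=0$, there is no obstacle.
\item Evaluate the indicator functions. Then $\G$ is the boundary of $\{{\rm Ind}_{\Om_2}>0\}$ and, if $N_D\ne0$, $D=\{{\rm Ind}_D>0\}$.
\end{itemize}
\end{algo}

\section{Conclusions}\label{sec5}

Near-field data on a finite segment, at one frequency, yield exact sampling characterizations of a rough interface and of the obstacles below it. The interface may be nonlocal, and no interior eigenvalue has to be avoided. The two reconstructions are independent of each other. In particular, the obstacles are found without first finding the interface, the medium or the boundary condition.

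The results concern exact data. The continuation of the data and the limits \eqref{eq:limits} are sensitive to noise, and we have neither proved a stability estimate nor tested the method numerically. The proofs are also confined to the plane, since they rest on the subharmonicity in Lemma \ref{lem:sub}. We do not know whether an analogue of Theorem \ref{thm:T} holds in three dimensions.

\end{document}
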